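# Heavy charges in boundary Liouville theory: the $N$ point function at fixed area and boundary length to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $N$ point function of Liouville theory on the disk, at fixed area and boundary length, is asymptotic to its loop expansion to all orders, with a factorial bound on the remainder. The number and positions of the positive heavy charges are arbitrary. The result covers every background of nonpositive curvature, for either sign of the boundary cosmological constant, and every positively curved background with convex boundary. These backgrounds are shown to be unique and stable. The one loop term is obtained, normalization included, from a convergent determinant.

## Introduction

Menotti and Tonni [1] studied Liouville theory with heavy charges on a simply connected domain, keeping the area $A$ and the boundary length $l$ fixed. They wrote the one loop term as a formal constrained Gaussian integral. For a single charge they proved stability of the background and recovered, up to a constant, the one loop expansion of the bootstrap formula [2, 3]. Their stability proof uses partial waves and does not apply to several charges.

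The functional integral has since been constructed rigorously [4], and the one point formula has been proved [5, 6]. The semiclassical limit was established through one loop on the sphere by Lacoin, Rhodes and Vargas [7], and on bordered surfaces by Cerclé [8]. These works assume nonnegative cosmological constants and negative singular Euler characteristic, so that the action is convex. This excludes even the background of [1]. Fan and Tu [9] treat a nonconvex case, the unit area disk with two boundary points, at leading exponential order. Formal one loop computations on the disk without charges are given in [10, 11].

Here we treat any number of charges and all orders, with both constraints imposed exactly.

In section 1 we define the integral and prove that the classical background is the unique constrained minimum of the action (Theorem 1). For existence results with variable curvatures see [12]. Uniqueness was known for cone spheres [13], and for hyperbolic surfaces without cones and with boundary curvature below one [14].

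In section 2 we prove the expansion (Theorem 2). The general scheme is the Laplace method on Wiener space [15, 16]. The additional work consists in handling the delta functions and the Wick exponentials.

In section 3 we specialize to one charge. We fix the constant left open in [1] and extend the agreement with the bootstrap to every order.

In appendix A we prove stability for arbitrary $N$, by adapting the maximum principle used by Payne and Escobar for the Steklov problem [17, 18].

## 1. Boundary Liouville theory with $N$ charges

### 1.1 The functional integral

On the unit disk $\mathbb D$ the action is

$$\int_{\mathbb D}\Big[\frac{|\nabla\phi|^2}{4\pi}+\mu e^{2b\phi}\Big]d^2z+\oint\Big[\frac{Q}{2\pi}\phi+\mu_Be^{b\phi}\Big]d\theta,\qquad Q=b+\frac1b .$$

We insert $e^{2\eta_n\phi/b}$ at $N\ge1$ distinct points $z_n\in\mathbb D$, with $0<\eta_n<1/2$, and put $\omega=1-2\sum\eta_n<1$. Throughout, $b$ is small. The constants $C,c>0$ may depend on $z_n,\eta_n,A,l$, but not on $b$ or on the order of the expansion.

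Let $\mathcal H$ be the space of functions in $H^1(\mathbb D)$ with zero boundary mean, with scalar product $(u,u')=\frac1{2\pi}\int\nabla u\cdot\nabla u'$. The free field $X$ on $\mathcal H$ has covariance

$$G(z,w)=-\log|z-w|-\log|1-z\bar w| .$$

The function $h=1-|z|^2$ is a unit vector of $\mathcal H$. Set

$$H=2\sum_n\eta_nG(\cdot,z_n),\qquad W=4\sum_{m<n}\eta_m\eta_nG(z_m,z_n)-2\sum_n\eta_n^2\log h(z_n).$$

Following [4], we write $\phi=\phi_0+X$ with measure $e^{-Q\phi_0}d\phi_0\,\mathbb P(dX)$, and we remove only the logarithmic divergence from the exponentials. The insertions produce the factor $e^{W/b^2+2\sum\eta_n\phi_0/b}$ and shift $bX$ by $H$. The area and the length become $e^{2b\phi_0}\hat M$ and $e^{b\phi_0}\hat L$, where

$$\hat M=\int_{\mathbb D}e^{2H}h^{-2b^2}:\!e^{2bX}\!:d^2z,\qquad \hat L=\oint e^{H}:\!e^{bX}\!:d\theta$$

are Gaussian multiplicative chaos masses. They are almost surely finite and positive.

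As in [1, 2], $Z(A,l)$ is the density of area and length with respect to $dA\,dl/(Al)$. Integrating over $\phi_0$ gives

$$Z(A,l)=\frac{e^{W/b^2}}{b}\,\mathbb E\Big[\Big(\frac{\hat L}{l}\Big)^{\omega/b^2+1}\delta\Big(\log\frac{\hat M}{\hat L^2}-\log\frac A{l^2}\Big)\Big].\tag{1.1}$$

We shall see that this density has a continuous version, which is the one we use.

### 1.2 The classical backgrounds

For $\sigma=H+v$ with $v\in H^1(\mathbb D)$, the regularized classical action without cosmological terms is

$$S[v]=\tfrac12\|v\|^2+\frac{\omega}{2\pi}\oint v\,d\theta-W .$$

Let $S_0(A,l)$ be its infimum under the constraints $\int e^{2\sigma}d^2z=A$ and $\oint e^\sigma d\theta=l$.

A *background* is a weak solution of

$$-\Delta v=Ke^{2\sigma}\ \text{ in }\mathbb D,\qquad \partial_nv+\omega=\kappa e^{\sigma}\ \text{ on }\partial\mathbb D,\tag{1.2}$$

with constant $K$ and $\kappa$. By elliptic regularity $v$ is continuous, and smooth up to the boundary away from the $z_n$. The metric $e^{2\sigma}|dz|^2$ has curvature $K$, boundary curvature $\kappa$ and cone angles $2\pi(1-2\eta_n)$. In the notation of [1], $\varphi_B=2\sigma$, $K=-4\pi\mu b^2$ and $\kappa=-2\pi\mu_Bb^2$.

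On a background we define

$$[f]_A=\frac1A\int fe^{2\sigma}d^2z,\qquad [f]_l=\frac1l\oint fe^{\sigma}d\theta,\qquad \omega_A=\frac{KA}{2\pi},\qquad\omega_l=\frac{\kappa l}{2\pi}.$$

Then (1.2) is equivalent to

$$\omega_A+\omega_l=\omega,\qquad (v,\chi)=\omega_A[\chi]_A+\omega_l[\chi]_l\quad\text{for all }\chi\in\mathcal H.\tag{1.3}$$

The quadratic action and the space allowed by the constraints are

$$B(\chi)=\|\chi\|^2-2\omega_A[\chi^2]_A-\omega_l[\chi^2]_l,\qquad T=\{\chi\in H^1:[\chi]_A=[\chi]_l=0\}.$$

Here $B$ is the quadratic form of the operator $D$ of [1], with its mixed boundary condition.

We call a background *admissible* if $K\le0$ or $\kappa\ge0$. The following statement is proved in appendix A.

**Lemma 1.** *On an admissible background, $B(\chi)>0$ for every nonzero $\chi\in H^1$ satisfying*

$$[\chi]_l=0\ \ \text{ if }K\le0,\qquad 2\omega_A[\chi]_A+\omega_l[\chi]_l=0\ \ \text{ if }K>0 .$$

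*In particular $B$ is positive on $T$, and $D$ has at most one nonpositive eigenvalue.*

### 1.3 Uniqueness

For $u\in\mathcal H$ put

$$M(u)=\int e^{2H+2u}d^2z,\qquad L(u)=\oint e^{H+u}d\theta,\qquad \rho=\frac M{L^2},\qquad J=\tfrac12\|u\|^2-\omega\log L .$$

The length constraint is solved by $v=u+\log(l/L(u))$. Then $S=J(u)+\omega\log l-W$, and the area constraint reads $\rho(u)=A/l^2$.

We need the bounds

$$-C\le\log L\le\tfrac12\|u\|^2+C,\qquad \log M\le\vartheta\|u\|^2+C\|u\|+C,\tag{1.4}$$

for some $\vartheta\ge1$ with $\omega\vartheta<1$. The bounds on $L$ are Jensen's inequality and the Lebedev–Milin inequality [19].

Away from the charges, the bound on $M$ holds with $\vartheta=1$ by Moser's inequality on the doubled disk [20]. Near the charges, split $u$ into $u_0\in H^1_0$ and a harmonic part, which is bounded there by $C\|u\|$. Choose $q$ with $1<q(1-2\max\eta_n)<2$. Apply Hölder's inequality and Moser's bound $\log\int e^{2qu_0}\le\frac12q^2\|u_0\|^2+C$. This gives $\vartheta=\max(1,q/2)$, and $\omega\vartheta<1$ because $\omega\le1-2\max\eta_n$.

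The maps $u\mapsto e^u$ from $\mathcal H$ to $L^p(\mathbb D)$ and $L^p(\partial\mathbb D)$, $p<\infty$, send weakly convergent sequences to strongly convergent ones. Hence $M$ and $L$ are weakly continuous and have compact gradients. By (1.4), $J$ is coercive. Moreover $\rho(u+\tau h)$ increases from $0$ to $\infty$ with positive derivative in $\tau$. Therefore $S_0(A,l)$ is attained for all $A,l>0$, and every minimizer is a background.

**Theorem 1.** *There is $\rho_*>0$, depending on the $z_n$ and $\eta_n$, with the following properties.*

- *For $0<A/l^2\le\rho_*$ there is exactly one admissible background of area $A$ and length $l$. It is the only minimizer of $S$ under the two constraints.*
- *For $A/l^2>\rho_*$ there is no admissible background.*
- *At $A/l^2=\rho_*$ one has $K=0$ if $\omega\le0$, and $\kappa=0$ if $\omega>0$.*

*Proof.* Fix $l$, let $\omega_+=\max(\omega,0)$, and consider

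$$F_t=J-t\rho\quad(t\le0),\qquad F_t=J-\tfrac t2\log\rho\quad(0\le t\le\omega_+).$$

For $t\le0$, $F_t$ is, up to a constant, $S-\frac K{4\pi}\int e^{2\sigma}$ restricted to length $l$, with $K=4\pi t/l^2$. Its critical points are the backgrounds with this $K$ and any $\kappa$. Its Hessian at such a point is $B(\chi-[\chi]_l)$.

For $t>0$, the critical points are by (1.3) the backgrounds with $\omega_A=t$ and $\omega_l=\omega-t\ge0$. The Hessian is

$$\|\chi\|^2-2\omega_A\big[(\chi-[\chi]_A)^2\big]_A-\omega_l\big[(\chi-[\chi]_l)^2\big]_l ,$$

which is at least $B(\chi-m)$ for every constant $m$.

Thus the critical points of the family are exactly the admissible backgrounds of length $l$. By Lemma 1 the Hessian is positive at each of them. It has the form identity plus compact, so every critical point is a nondegenerate local minimum.

By (1.4) each $F_t$ is coercive. Its gradient is the identity plus a compact map, so it satisfies the Palais–Smale condition. Every gradient flow line therefore accumulates at a critical point, and then converges to it. The basins of attraction are open, disjoint and cover the connected space $\mathcal H$. Hence $F_t$ has a single critical point $u_t$, which is its global minimum.

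On the set $\rho=\rho(u_t)$, $F_t$ and $J$ differ by a constant. So $u_t$ is the only minimizer of $J$ on this set. Since $u_t$ determines $t$, the map $t\mapsto\rho(u_t)$ is injective. It is continuous by the implicit function theorem.

Finally, $J$ is bounded below, so $F_t(u_t)\le F_t(u)$ gives $\limsup_{t\to-\infty}\rho(u_t)\le\rho(u)$ for every $u$. Hence $\rho(u_t)\to0$. The map is thus a bijection from $(-\infty,\omega_+]$ onto $(0,\rho_*]$, with $\rho_*=\rho(u_{\omega_+})$. ∎

The case $t\le0$ also shows that there is exactly one background for each $\mu b^2\ge0$ and each length $l$.

## 2. The constrained path integral to all orders

Fix $A,l>0$ and a minimizer $\sigma=H+u_*+\bar\sigma$, where $u_*\in\mathcal H$ and $\bar\sigma=\frac1{2\pi}\oint\sigma\,d\theta$.

**Theorem 2.** *(i) For all $A,l>0$, $\ \lim_{b\to0}b^2\log Z(A,l)=-S_0(A,l)$.*

*(ii) Suppose that the minimizer is unique and that $B$ is positive on $T$. By Theorem 1 and Lemma 1, this holds whenever $A/l^2\le\rho_*$. Then there are $b_0,C>0$ and real coefficients $f_k$ such that, for all $b\le b_0$ and all $n\ge1$,*

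$$Z(A,l)=\frac{Z_1}{b^2}\,e^{-S_0(A,l)/b^2}\Big(1+\sum_{k=1}^{n-1}f_k\,b^{2k}+r_n\Big),\qquad |r_n|\le C^n\,n!\,b^{2n}.\tag{2.1}$$

*The one loop term $Z_1$ is given by (2.14), and the $(k+1)$ loop coefficient $f_k$ by (2.10).*

Taking $n$ of order $1/b^2$ in (2.1) gives a relative error $O(e^{-c/b^2})$.

### 2.1 Solving the constraints

Translate $X$ by $u_*/b$ in (1.1). The Cameron–Martin formula gives

$$Z=\frac1b\,e^{-S_0/b^2-\bar\sigma}\;\mathbb E\big[e^{\Psi/b^2}\mathcal L\,\delta(Y)\big],\tag{2.2}$$

where

$$\mathcal A=[h^{-2b^2}:\!e^{2bX}\!:]_A,\qquad \mathcal L=[:\!e^{bX}\!:]_l,$$

$$\Psi=\omega\log\mathcal L-b(u_*,X),\qquad Y=\log\frac{\mathcal A}{\mathcal L^2}.$$

Write $X=\xi h+X'$, with $\xi$ a standard normal variable independent of $X'$. Since $h$ vanishes on the boundary, $\mathcal L$ does not depend on $\xi$. On the other hand $\mathcal A=\mathcal A(b\xi)$, where

$$\mathcal A(\tau)=\big[e^{2\tau h}\,e^{-2b^2h^2}h^{-2b^2}:\!e^{2bX'}\!:\big]_A .$$

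This function increases from $0$ to $\infty$, and $0<\partial_\tau\log\mathcal A\le2$. Hence $Y=0$ has exactly one solution $\tau_*=b\xi_*$, and the integral over $\xi$ can be done exactly:

$$Z=\frac{e^{-S_0/b^2-\bar\sigma}}{\sqrt{2\pi}\,b^2}\;\mathbb E\big[e^{U}R\big],\qquad U=-\frac{\xi_*^2}2+\frac{\Psi|_{\xi=\xi_*}}{b^2},\qquad R=\frac{\mathcal L}{\partial_\tau\log\mathcal A(\tau_*)}.\tag{2.3}$$

To control the Jacobian, let $\mathcal A^\sharp(\tau)$ be $\mathcal A(\tau)$ with an extra factor $h^{-1/2}$ in the integrand. Hölder's inequality gives $\mathcal A^3\le\frac12(\partial_\tau\mathcal A)(\mathcal A^\sharp)^2$. Since $\mathcal A(\tau_*)=\mathcal L^2$,

$$R\le\tfrac12\,\mathcal L^{-3}\mathcal A^\sharp(\tau_*)^2 .\tag{2.4}$$

### 2.2 Estimates on the Wick exponentials

**Power series.** Let $\nu=fe^{2\sigma}d^2z$ have density in $L^q$ for some $q>1$. The coefficient of $b^n$ in $\int h^{-2b^2}:\!e^{2bX}\!:d\nu$ is

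$$A_n=\sum_{i+2k=n}\frac{2^i}{i!}\int\frac{(-2\log h)^k}{k!}:\!X^i\!:d\nu .$$

It has degree at most $n$ and parity $(-1)^n$ in $X$. Orthogonality of the Wick powers and the inequality $x^i/i!\le\epsilon^{-i}e^{\epsilon x}$ give

$$\mathbb EA_n^2\le(n+1)\Big(\frac4\epsilon\Big)^n\iint e^{\epsilon|G(z,w)|}\,h(z)^{-\epsilon}h(w)^{-\epsilon}\,d|\nu|(z)\,d|\nu|(w).$$

For small $\epsilon$ the integral is bounded by $C\|fe^{2\sigma}\|_q^2$.

Hypercontractivity states that $\|P\|_p\le(p-1)^{n/2}\|P\|_2$ for $p\geq2$ and $P$ of degree at most $n$ [21]. So for some $\epsilon_0>0$ the series $\sum b^nA_n$ converges geometrically in $L^p$, with $p=\epsilon_0/b^2$. Its conditional expectations on finitely many modes are the usual martingale approximations, so its sum is the chaos mass. In particular $\mathcal A^\sharp(b\xi)$ is bounded in every $L^p$ as $b\to0$.

The same computation applies on the boundary, and to $X'$ with the extra factor $e^{-2b^2h^2}$. Taking $f=(2h)^j/j!$ we obtain

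$$\mathcal A(\tau)=\sum_{j,n\ge0}a_{jn}\tau^jb^n,\qquad\mathcal L=\sum_{n\ge0}\ell_nb^n.\tag{2.5}$$

The $a_{j0}=[(2h)^j]_A/j!\le2$ are deterministic, and $a_{00}=\ell_0=1$. For $n\ge1$ we have $\|a_{jn}\|_2\le2^{-j}C^n$ and $\|\ell_n\|_2\le C^n$.

All these coefficients are controlled by a single random variable,

$$\Lambda=\max\Big(1,\ \sup_{j\ge0,\,n\ge1}|a_{jn}|^{1/n},\ \sup_{n\ge1}|\ell_n|^{1/n}\Big).$$

For large $\lambda$, Markov's inequality with $p=(\lambda/eC)^2$ gives $\mathbb P(|a_{jn}|>\lambda^n)\le2^{-jp}e^{-np}$, and similarly for $\ell_n$. Summing over $j$ and $n$,

$$\mathbb P(\Lambda>\lambda)\le Ce^{-c\lambda^2}.\tag{2.6}$$

**Moments of the length.** Remy's theorem [5] states that

$$\mathbb E\Big(\frac1{2\pi}\oint:\!e^{bX}\!:d\theta\Big)^{p}=\frac{\Gamma(1-pb^2)}{\Gamma(1-b^2)^p}\qquad\text{for all real }p<1/b^2 .\tag{2.7}$$

The ratio of $\mathcal L$ to this variable lies between two positive constants. Hence $\mathcal L^{-1}$ is bounded in every $L^p$ as $b\to0$. Since $\omega<1$, Hölder's inequality also gives a number $p_0\in(1,2]$ such that

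$$\mathbb E\,e^{p_0\Psi/b^2}\le e^{C/b^2}.\tag{2.8}$$

We can now check the continuity of $Z$. Replace $\delta(Y)$ by $\delta(Y-y)$ in (2.2). The integrand of (2.3) is then continuous in $y$. We have $\mathcal A^\sharp(\tau)\le e^{2|\tau|}\mathcal A^\sharp(0)$, and the Gaussian factor in $\xi_*$ absorbs the terms that are linear in $|\xi_*|$ in the exponent. So by (2.4) the integrand is dominated, locally in $y$, by a multiple of $e^{-(u_*,X')/b}\mathcal L^{\omega/b^2-3}\mathcal A^\sharp(0)^2$, which is integrable.

**Large deviations.** The triple $(b(u_*,X),\mathcal A,\mathcal L)$ satisfies a large deviation principle with speed $b^{-2}$. Its good rate function is the image of $\frac12\|u\|^2$ under

$$\Phi(u)=\big((u_*,u),\,[e^{2u}]_A,\,[e^u]_l\big).$$

We prove this by exponentially good approximations, as is done in [9] for the area of a strip. Let $X_m$ be the projection of $X$ on the first $m$ vectors of an orthonormal basis of polynomials. For $p=\epsilon_0/b^2$,

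$$\big\|\mathcal A-\mathbb E[\mathcal A|X_m]\big\|_p\le\sum_n\epsilon_0^{n/2}\big\|A_n-\mathbb E[A_n|X_m]\big\|_2=:\epsilon_m .$$

The number $\epsilon_m$ does not depend on $b$, and it tends to zero by dominated convergence. So the difference exceeds $\epsilon$ with probability at most $(\epsilon_m/\epsilon)^{\epsilon_0/b^2}$.

Next, $\mathbb E[\mathcal A|X_m]-[e^{2bX_m}]_A\to0$ as $b\to0$, uniformly on $\{b\|X_m\|\le r\}$. The complement of this event has probability $e^{-(r^2/2+o(1))/b^2}$, and $r$ is arbitrary. The other two components are treated in the same way. Thus the $\Phi(bX_m)$ are exponentially good approximations of the triple.

Since $\Phi$ is weakly continuous, its compositions with the projections converge to $\Phi$ uniformly on balls. The claim follows from the extended contraction principle [22, Theorem 4.2.23].

### 2.3 Small fluctuations

In the variables $\tau$ and $\zeta=b\Lambda$, the series (2.5) have coefficients bounded by $2$. The derivative of $\mathcal A-\mathcal L^2$ with respect to $\tau$ at the origin is the deterministic number $a_{10}=2[h]_A>0$.

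By the analytic implicit function theorem there are deterministic constants $\delta_0$ and $C$ such that $\tau_*$ is analytic in the complex disk $|b|\Lambda\le\delta_0$, with $|\tau_*|\le C|b|\Lambda$. We take $\delta_0$ so small that $\mathcal A$, $\mathcal L$ and $\partial_\tau\mathcal A/a_{10}$ stay within $1/2$ of $1$ there.

Using (1.3) and $\mathcal A(\tau_*)=\mathcal L^2$ we have

$$b^2U=-\frac{\tau_*^2}2+\frac{\omega_A}2\big(\log\mathcal A(\tau_*)-a_{10}\tau_*-a_{01}b\big)+\omega_l\big(\log\mathcal L-\ell_1b\big).$$

The right side is a bounded analytic function of $\zeta$ which vanishes to second order at $\zeta=0$. Therefore $U$ and $R$ are analytic in the same disk, and

$$|U|\le C\Lambda^2,\qquad|U-U_0|\le C|b|\Lambda^3,\qquad c\le|R|\le C,\tag{2.9}$$

where $U_0$ is the value at $b=0$.

With probability at least $1/2$, $\Lambda$ is less than a fixed constant. Hence $\mathbb E[e^UR]\ge c$, which is the lower bound in Theorem 2(i).

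Expand $e^UR=e^{U_0}\sum_jP_jb^j$. Here $P_0=1/(2[h]_A)$. Each $P_j$ is a polynomial in finitely many of the coefficients (2.5), and has parity $(-1)^j$ in $X'$. The loop coefficients are the Gaussian integrals

$$f_k=\frac{\mathbb E[e^{U_0}P_{2k}]}{\mathbb E[e^{U_0}P_0]} .\tag{2.10}$$

They are the terms of ordinary perturbation theory with the constraints solved order by order.

Let $x(X')=([X']_l-[X']_A)/[h]_A$, which is the value of $\xi_*$ at $b=0$. Expanding the logarithms gives $U_0=-\frac12x^2+V|_{\xi=x}$, where

$$V=\omega_A\big([:\!X^2\!:]_A-[\log h]_A-[X]_A^2\big)+\frac{\omega_l}2\big([:\!X^2\!:]_l-[X]_l^2\big).$$

Thus $U_0$ is a constant plus $\frac12:\!(X',\mathcal NX')\!:$, with $\mathcal N$ a Hilbert–Schmidt operator on $h^\perp$. It satisfies

$$\|u\|^2-(u,\mathcal Nu)=B\big(u+x(u)h-[u]_l\big),$$

and the argument of $B$ belongs to $T$.

Assume now that $B$ is positive on $T$. Then the spectrum of the compact operator $\mathcal N$ lies strictly below $1$, so $e^{U_0}\in L^p$ for some $p>1$.

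For $\delta\le\delta_0/2$, (2.9) bounds $|e^UR|$ on the circle $|b|=2\delta/\Lambda$ by

$$\mathcal M=Ce^{U_0+C\delta\Lambda^2}.$$

By (2.6) we can fix $\delta$ so small that $\mathcal M\in L^{p'}$ for some $p'>1$. Cauchy's inequalities give $|e^{U_0}P_j|\le\mathcal M(\Lambda/2\delta)^j$. Summing a geometric series, separately on $\{b\Lambda\le\delta\}$ and on its complement, we get

$$\Big|e^UR\,\mathbf 1_{b\Lambda\le\delta}-e^{U_0}\sum_{j<2n}P_jb^j\Big|\le2\mathcal M\Big(\frac{b\Lambda}\delta\Big)^{2n}.$$

By (2.6) and Hölder's inequality, $\mathbb E[\mathcal M\Lambda^{2n}]\le C^nn!$. The odd terms have zero mean. Hence

$$\Big|\mathbb E[e^UR;\,b\Lambda\le\delta]-\sum_{k<n}b^{2k}\,\mathbb E[e^{U_0}P_{2k}]\Big|\le C^n\,n!\,b^{2n}.\tag{2.11}$$

### 2.4 Large fluctuations

We first replace the exact constraint by an approximate one. Conditionally on $X'$, the event $|\xi-\xi_*|\le1$ has probability at least $ce^{-\xi_*^2/2}$. On this event,

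$$|Y|\le2b,\qquad\big|\Psi-\Psi|_{\xi=\xi_*}\big|\le Cb,\qquad R\le C\mathcal L^{-3}\mathcal A^\sharp(b\xi)^2 .$$

The last quantity is bounded in every $L^q$ as $b\to0$. So for every $p>1$ and every event $\Omega$ depending only on $X'$,

$$\mathbb E[e^UR;\Omega]\le C_p\,e^{C/b}\Big(\mathbb E\big[e^{p\Psi/b^2};\ \Omega,\ |Y|\le2b\big]\Big)^{1/p}.\tag{2.12}$$

Let $\Psi(u)$ and $Y(u)$ denote the classical versions of $\Psi$ and $Y$, obtained by replacing the triple with $\Phi(u)$. They satisfy

$$\tfrac12\|u\|^2-\Psi(u)=J(u_*+u)-J(u_*),\qquad Y(u)=\log\frac{\rho(u_*+u)}{\rho(u_*)} .$$

Take $1<p<p_0$, $\epsilon'>0$ and $\epsilon\ge-\infty$. The large deviation principle and (2.8) allow us to apply Varadhan's upper bound [22, §4.3]:

$$\limsup_{b\to0}b^2\log\mathbb E\big[e^{p\Psi/b^2};\,\Psi\ge\epsilon,\,|Y|\le\epsilon'\big]\le\sup_{\Psi(u)\ge\epsilon,\ |Y(u)|\le\epsilon'}\big(p\Psi(u)-\tfrac12\|u\|^2\big).\tag{2.13}$$

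By (1.4), $\Psi(u)\le\frac12\omega_+\|u\|^2+C\|u\|+C$. So, as $p\to1$ and $\epsilon'\to0$, either the right side of (2.13) tends to $-\infty$, or almost maximizing sequences have a weak limit point $u$. In the second case $Y(u)=0$ and $\Psi(u)\ge\epsilon$, and the limit of the right side is at most $J(u_*)-J(u_*+u)\le0$.

Taking $\epsilon=-\infty$ and $\Omega$ the whole space gives the upper bound in Theorem 2(i).

Suppose now that the minimizer is unique, and take $\Omega=\{b\Lambda>\delta\}$. We split the expectation in (2.12) according to the size of $\Psi$.

- By (2.6), the region $\Psi<\epsilon$ contributes at most $Ce^{(2\epsilon-c\delta^2)/b^2}$. We fix $\epsilon=c\delta^2/4$.
- In the region $\Psi\ge\epsilon$, the limit point $u$ is nonzero because $\Psi(0)=0$. Uniqueness gives $J(u_*+u)>J(u_*)$. So the right side of (2.13) is negative for suitable $p$ and $\epsilon'$.

Therefore

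$$\mathbb E[e^UR;\,b\Lambda>\delta]\le Ce^{-c/b^2}\le C\,n!\,(b^2/c)^n .$$

Together with (2.3) and (2.11), this proves (2.1), with $Z_1=(2\pi)^{-1/2}e^{-\bar\sigma}\,\mathbb E[e^{U_0}P_0]$.

### 2.5 The one loop term and the quantum dimensions

Restoring the integral over $\xi$, we have

$$Z_1=\tfrac12e^{-\bar\sigma}\,\mathbb E\big[e^V\delta([X]_A-[X]_l)\big].$$

Let $G_0$ be the covariance of $X-[X]_l$, and put $e(z)=[G_0(z,\cdot)]_A$ and $s^2=[e]_A$. The argument of the delta function is a centered Gaussian variable of variance $s^2$. Conditioned on its vanishing, $X-[X]_l$ is the free field $X_T$ on $T$, with covariance

$$G_T(z,w)=G_0(z,w)-\frac{e(z)e(w)}{s^2}.$$

We regularize it at coincident points in the bulk and on the boundary as in [23, 1]:

$$g(z)=\lim_{w\to z}\big(G_T(z,w)+\log|z-w|\big),\qquad g_\partial(z)=\lim_{w\to z}\big(G_T(z,w)+2\log|z-w|\big).$$

Define $\mathcal K$ on $T$ by $B(\chi)=(\chi,(1-\mathcal K)\chi)$. It is Hilbert–Schmidt because $G_T$ has only logarithmic singularities, and its eigenvalues satisfy $k_j<1$. Under the conditioning,

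$$V=\tfrac12:\!(X_T,\mathcal KX_T)\!:+\,\omega_A[g]_A+\tfrac12\omega_l[g_\partial]_l .$$

The Gaussian integral gives

$$Z_1=\frac{\exp\big(-\bar\sigma+\omega_A[g]_A+\frac12\omega_l[g_\partial]_l\big)}{2\sqrt{2\pi}\;s\;\sqrt{\det_2(1-\mathcal K)}},\qquad {\det}_2(1-\mathcal K)=\prod_j(1-k_j)e^{k_j}.\tag{2.14}$$

This completes the proof of Theorem 2. ∎

Formula (2.14) replaces the formal determinant of [1]. It does not require $D$ to be invertible.

Under an $SU(1,1)$ map $z\to\tilde z$, the measure $e^{-Q\phi_0}d\phi_0\,\mathbb P(dX)$ is invariant when $\phi$ is shifted by the usual term $Q\log|d\tilde z/dz|$ [4, 6]. Consequently $Z$ is multiplied by $\prod_n|d\tilde z/dz|_{z_n}^{-2\Delta_n}$, with

$$\Delta_n=\frac{\eta_n(1-\eta_n)}{b^2}+\eta_n .$$

An asymptotic expansion is unique. Hence $e^{-S_0/b^2}$ carries the first term of $\Delta_n$, $Z_1$ carries the second, and every $f_k$ is invariant.

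## 3. The one point function

For one charge $\eta$ at the origin we have $\omega=1-2\eta$, and the background is [1, 2]

$$e^\sigma=\frac l{2\pi}\,\frac{(1-a^2)|z|^{-2\eta}}{1-a^2|z|^{2\omega}},\qquad a^2=1-\frac{4\pi\omega A}{l^2},\qquad\omega_l=\omega\,\frac{1+a^2}{1-a^2}.$$

Here $a^2$ may be negative. The range treated in [1] is $0<a^2<1$. The admissible range is $-1\le a^2<1$, so $\rho_*=1/(2\pi\omega)$.

### 3.1 The normalization

At $a^2=0$ we can evaluate (2.14) directly. We have

$$\omega_A=0,\qquad\omega_l=\omega,\qquad g_\partial=0,\qquad e^{-\bar\sigma}=\frac{2\pi}l,\qquad s^2=\frac1{4\omega}.$$

The nonzero eigenvalues of $\mathcal K$ are $\omega/m$ for $m\ge1$, each occurring twice. The Weierstrass product for $\Gamma$ gives $\det_2(1-\mathcal K)^{-1/2}=e^{-\gamma_E\omega}\Gamma(2\eta)$, where $\gamma_E$ is Euler's constant. Hence

$$Z_1=\frac{\sqrt{2\pi\omega}}{l}\,e^{-\gamma_E\omega}\,\Gamma(2\eta).\tag{3.1}$$

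This fixes the undetermined constant of [1] to be $\beta=(2\pi)^{3/2}e^{-\gamma_E}$, with no use of the bootstrap.

### 3.2 Higher loops

Ang, Remy and Sun [6, Theorem 1.2] proved that, for $b^2<2\eta<1+b^2$, the area at unit length has an inverse gamma law of shape $\omega/b^2+1$ and scale $1/(4\sin\pi b^2)$. Combined with (1.1) and (2.7), this is the formula of [2]:

$$Z=\frac1b\,\frac{\Gamma(2\eta-b^2)}{\Gamma(1+\omega/b^2)}\Big(\frac{l\,\Gamma(b^2)}{2A}\Big)^{\omega/b^2+1}\exp\Big(-\frac{l^2}{4A\sin\pi b^2}\Big).\tag{3.2}$$

By Theorem 2, for $A/l^2\le1/(2\pi\omega)$ the loop integrals (2.10) and (2.14) coincide, at every order, with the coefficients of the small $b$ expansion of (3.2). Stirling's series gives

$$Z_1=\frac{l\,e^{-\gamma_E\omega}\,\Gamma(2\eta)}{2A\sqrt{2\pi\omega}},\qquad f_1=\frac{\pi^2\omega}{12}-\gamma_E-\frac{\Gamma'(2\eta)}{\Gamma(2\eta)}-\frac1{12\omega}-\frac{\pi l^2}{24A}.$$

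The first expression reduces to (3.1) at $A=l^2/(4\pi\omega)$. The second is the value of the two loop integral. This identification relies on [6], and is not a new proof of (3.2).

## Conclusions

For any number of positive heavy charges and $A/l^2\le\rho_*$, the integral at fixed area and boundary length is governed by one stable background. Its loop expansion is asymptotic to all orders, and optimal truncation leaves an exponentially small error. This range contains all backgrounds with $\mu\ge0$.

For $A/l^2>\rho_*$ we have obtained the leading exponential behavior unconditionally. There the full expansion is proved only when the minimizer is unique and nondegenerate. We have not addressed Borel summability.

## Appendix A. Positivity of the quadratic action

We prove Lemma 1. In this appendix all derivatives refer to the metric $e^{2\sigma}|dz|^2$. A prime denotes the arclength derivative on the boundary, and $\chi_n$ the outward normal derivative.

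If $K\le0$ and $\kappa\le0$, then $B(\chi)\ge\|\chi\|^2$ and there is nothing to prove. In the other cases, suppose that the lemma fails. We construct a nonconstant solution of

$$\Delta\chi=-2k\chi,\qquad\chi_n=\lambda\chi+\nu,\qquad k\le K,\quad0\le\lambda\le\kappa,\tag{A.1}$$

with constant $k,\lambda,\nu$.

**Case I: $K\le0$, $\kappa>0$.** Minimize $\int(|\nabla\chi|^2-2K\chi^2)\big/\oint\chi^2$ subject to $[\chi]_l=0$. The minimum $\lambda$ is attained by compactness of the trace, and $0<\lambda\le\kappa$. The minimizer solves (A.1) with $k=K$, and it vanishes somewhere on the boundary.

**Case II: $K>0$, $\kappa\ge0$.** Minimize $\|\chi\|^2/(2\omega_A[\chi^2]_A+\omega_l[\chi^2]_l)$ subject to the constraint in the lemma. The minimum $t$ is attained, and $0<t\le1$. Testing the Euler–Lagrange equation against $1$ shows that the multiplier vanishes. This gives (A.1) with $k=tK$, $\lambda=t\kappa$ and $\nu=0$.

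In both cases consider

$$P=|\nabla\chi|^2+k\chi^2,\qquad E=\nabla^2\chi+k\chi\,\mathrm{Id}.$$

The tensor $E$ is traceless. Away from the charges, Bochner's formula gives

$$\nabla P=2E\,\nabla\chi,\qquad\Delta P=2|E|^2+2(K-k)|\nabla\chi|^2\ge0 .\tag{A.2}$$

By elliptic regularity $\chi$ is continuous. At Euclidean distance $r$ from $z_n$, its Euclidean Laplacian is $O(r^{-4\eta_n})$. Its Euclidean gradient is therefore $O(|\log r|+r^{1-4\eta_n})$, and

$$|\nabla\chi|=O\big(r^{2\eta_n}|\log r|+r^{1-2\eta_n}\big)\to0 .$$

This is where $\eta_n>0$ is used. Thus $P$ is continuous, and subharmonic on the whole disk.

Next we show that $P$ is constant. On the boundary put $m=\lambda\chi_n+k\chi$ and $F=\chi''+m$. The tangential and mixed components of $\nabla^2\chi$ are $\chi''+\kappa\chi_n$ and $(\lambda-\kappa)\chi'$. Since $E$ is traceless, (A.2) gives

$$\tfrac12P'=\chi'F,\qquad\tfrac12\partial_nP=-F\chi_n+(\lambda-\kappa)|\nabla\chi|^2.\tag{A.3}$$

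Consider a point where $P$ attains its maximum on the boundary. We claim that $F\chi_n\ge0$ there.

If $\chi'\ne0$, then $P'=0$ forces $F=0$. If $\chi'=0$, then $\frac12P''=(F-m)F\le0$, so $mF\ge F^2$. Either $F=0$, or $m$ is nonzero and has the sign of $F$. It is therefore enough to check that $m\chi_n\ge0$.

In case II this is immediate, because $m\chi_n=\lambda(\lambda^2+k)\chi^2$.

In case I, the boundary values of $P$ are $\chi'^2+f(\chi)$, with

$$f(y)=(\lambda y+\nu)^2+ky^2,\qquad \frac{df}{dy}(\chi)=2m .$$

Let $y_0$ be the value of $\chi$ at the maximum point, where $P=f(y_0)$. On the boundary $\chi$ takes every value $y$ between $0$ and $y_0$, so $f(y)\le f(y_0)$ for all such $y$. Hence $y_0m\ge0$. Since $k\le0$,

$$\lambda\,m\chi_n=m^2-k\,y_0m\ge0 ,$$

and $\lambda>0$. This proves the claim.

By (A.3), $\partial_nP\le0$ at the maximum point. Hopf's lemma then shows that $P$ is constant, equal to $k\chi(z_n)^2$ for every $n$.

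In case I this constant is nonpositive, while $P\ge0$ at a zero of $\chi$. So $P=0$, that is, $|\nabla\chi|=\sqrt{-K}\,|\chi|$. Gronwall's inequality along paths starting from the zero gives $\chi\equiv0$, a contradiction.

In case II, (A.2) forces $E=0$ and $k=K$, so $\lambda=\kappa$. Rescale to $K=1$. Let $z_1$ be a charge nearest to the boundary, at distance $d$. We have $\chi(z_1)\ne0$, since otherwise $P$ and $\chi$ would vanish identically.

A shortest path from $z_1$ to the boundary contains no other charge and meets the boundary orthogonally. Since $E=0$, along this path $\chi=\chi(z_1)\cos r$, where $r$ is now the arclength. The boundary condition becomes $-\sin d=\kappa\cos d$, which implies $d>\pi/2$. But the Jacobi field $\cos r-\kappa\sin r$ issuing from the boundary vanishes at some $r\le\pi/2$. The path then has an interior focal point and cannot be shortest. This contradiction proves Lemma 1. ∎

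Admissibility cannot be dropped from Lemma 1. Take the spindle of curvature $1$ with two equal charges $\eta\le1/4$ at its poles. Remove a round disk of radius $r_0<\pi/2$ centered on the equator. What remains is a background with $K=1$ and $\kappa=-\cot r_0$, which can be any negative number. The height function satisfies $\Delta\chi=-2\chi$ and $\chi_n=\kappa\chi$, and it is odd under reflection in the equator. It therefore belongs to $T$ and has $B(\chi)=0$.

## References

1. P. Menotti, E. Tonni, *Liouville field theory with heavy charges. II. The conformal boundary case*, hep-th/0602221.
2. V. Fateev, A. Zamolodchikov, Al. Zamolodchikov, *Boundary Liouville field theory I*, hep-th/0001012.
3. J. Teschner, *Remarks on Liouville theory with boundary*, hep-th/0009138.
4. Y. Huang, R. Rhodes, V. Vargas, *Liouville quantum gravity on the unit disk*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).
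5. G. Remy, *The Fyodorov–Bouchaud formula and Liouville conformal field theory*, arXiv:1710.06897.
6. M. Ang, G. Remy, X. Sun, *FZZ formula of boundary Liouville CFT via conformal welding*, arXiv:2104.09478.
7. H. Lacoin, R. Rhodes, V. Vargas, *The semiclassical limit of Liouville conformal field theory*, arXiv:1903.08883.
8. B. Cerclé, *Around the semi-classical limit of boundary Liouville conformal field theory*, arXiv:2512.01430.
9. Y. Fan, Z. Tu, *The semiclassical limit of unit-area quantum disks*, arXiv:2610.02436.
10. R. Mahajan, D. Stanford, C. Yan, *Sphere and disk partition functions in Liouville and in matrix integrals*, arXiv:2107.01172.
11. S. Chaudhuri, F. Ferrari, *Finite cut-off JT and Liouville quantum gravities on the disk at one loop*, arXiv:2404.03748.
12. L. Battaglia, F. J. Reyes-Sánchez, *Prescribing curvatures on surfaces with conical singularities and corners*, arXiv:2502.15976.
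13. F. Luo, G. Tian, *Liouville equation and spherical convex polytopes*, Proc. Amer. Math. Soc. 116 (1992).
14. M. Rupflin, *Hyperbolic metrics on surfaces with boundary*, arXiv:1807.04464.
15. G. Ben Arous, *Méthodes de Laplace et de la phase stationnaire sur l'espace de Wiener*, Stochastics 25 (1988).
16. P. Friz, T. Klose, *Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM*, arXiv:2103.00028.
17. L. E. Payne, *Some isoperimetric inequalities for harmonic functions*, SIAM J. Math. Anal. 1 (1970).
18. J. F. Escobar, *The geometry of the first non-zero Stekloff eigenvalue*, J. Funct. Anal. 150 (1997).
19. B. Osgood, R. Phillips, P. Sarnak, *Extremals of determinants of Laplacians*, J. Funct. Anal. 80 (1988).
20. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).
21. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
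22. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
23. A. Zamolodchikov, Al. Zamolodchikov, *Liouville field theory on a pseudosphere*, hep-th/0101152.
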